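# The Hikami–Inoue equations in every rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hikami and Inoue attached cluster equations to a braid and showed that their solutions solve the gluing equations of the knot complement. We extend this theorem to SL_N and to links, and prove a sharp converse: a representation arises from a non-degenerate solution exactly when its meridians satisfy an explicit rank condition. A sum of dilogarithms over the mutations gives the complex volume. For every simply connected semisimple group, all boundary-unipotent representations with regular meridians arise, after a central twist. Finally, in the limiting sense of Hikami and Inoue's examples, their complex volume conjecture holds for every braid word with hyperbolic closure.

## 1. Introduction

Let β be a braid word of length m on n strands. Throughout, its closure L is non-split and is not the unknot.

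Hikami and Inoue [HI] attach to β a composite $R_\beta$ of cluster mutations. Their main theorem, Theorem 3.1, says that for a knot a solution of $R_\beta x=x$ solves the gluing equations of the octahedral triangulation. Their Conjecture 3.2 says that some solution computes the complex volume. In their examples the solutions are singular, and the volume is computed as a limit.

### Previous results

- Cho, Yoon and Zickert [CYZ] use five tetrahedra per crossing. They prove that a non-trivial boundary-parabolic PSL₂(ℂ)-representation of a knot group comes from a non-degenerate solution if and only if its obstruction class is $(-1)^m$. So the hyperbolic structure does if and only if m is odd. For related rank-one results, including non-parabolic representations, see [Y, M].
- For the original four tetrahedra per crossing, [AF] shows that any braid whose closure is a hyperbolic knot can be *reworded* so that the hyperbolic structure has non-degenerate shapes.
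- In higher rank, the cluster structures and braiding transformations are known [FG, Le, SS, Ip, GS]. Garoufalidis, Thurston and Zickert [GTZ] give a complex volume formula for SL_N. They detect all boundary-unipotent representations after barycentric subdivision, which destroys the cluster form of the equations.

To my knowledge, it was not known which representations the braid equations detect for any simple group of rank greater than one.

### New results

Let G be a simply connected complex semisimple group, with Borel subgroup B = TU. Put $\mathcal B=G/B$ (flags) and $\mathcal A=G/U$ (decorated flags). Let $\iota:\mathrm{SL}_2\to G$ be the principal homomorphism, and let $s=\iota(-1)$. This element is central, and it equals $(-1)^{N-1}$ in SL_N.

For $z=(z_1,\dots,z_n)\in Z(G)^n$, Section 2 defines the equation

$$R_\beta x=z\cdot x. \tag{E$_z$}$$

Here z multiplies each variable by a root of unity. For G = SL₂ and z = 1 this is the Hikami–Inoue equation. A solution is *non-degenerate* if no variable met along the mutation sequence vanishes.

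For a component K of L, let $\mu_K,\lambda_K$ be a meridian and a zero-framed longitude. Let $w_K$ be its number of self-crossings, and let $z_K$ be the product of the $z_i$ over its strands. A *decorated representation of type z* is a homomorphism $\rho:\pi_1(S^3\setminus L)\to G$ together with $A_K\in\mathcal A$ such that

$$\rho(\mu_K)A_K=sA_K,\qquad \rho(\lambda_K)A_K=z_Ks^{w_K}A_K. \tag{1}$$

Thus $u_K=s\rho(\mu_K)$ is unipotent. Every boundary-unipotent representation into G/Z(G) has a unique lift that sends meridians to s times unipotent elements, since this choice preserves the Wirtinger relations. That lift has a decoration of some type z.

**Theorem A.** *Let G = SL_N(ℂ), N ≥ 2.*

1. *Every non-degenerate solution of (E$_z$) determines a decorated representation of type z, up to conjugacy.*
2. *A decorated representation of type z arises in this way if and only if, for every component K and every 2 ≤ k ≤ N,*
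$$\operatorname{rank}\big(u_K-1\ \text{ on }\ \mathbb C^N/(A_K)_{N-k}\big)\ \ge\ \lfloor k/2\rfloor. \tag{2}$$
*Here $(A_K)_j$ is the j-dimensional subspace of the flag.*
3. *The shapes of a non-degenerate solution satisfy the PGL_N gluing equations of the octahedral triangulation. If all $z_i\in\{1,s\}$, the dilogarithm sum (7), which has one term per mutation, equals $i\operatorname{Vol}_{\mathbb C}(\rho)$ modulo π².*

Condition (2) does not involve the braid. For N = 2 it says $u_K\ne1$, which recovers [CYZ]. It holds whenever $u_K$ is regular, but regularity is not necessary.

For example, let ρ₀ be the lift of a hyperbolic holonomy whose meridians have trace −2. Then ρ₀ ⊕ ρ₀ satisfies (2) in SL₄, using the invariant flag through the first summand. On the other hand, $\mathrm{Sym}^2\rho_0\oplus1^{\oplus4}$ in SL₇ arises from no braid.

**Theorem B.** *Let G be arbitrary. Every decorated representation of type z with all $u_K$ regular arises from a non-degenerate solution of (E$_z$). This holds for every choice of mutation sequences realizing the flips.*

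Proposition 5 shows that regularity is exactly the condition under which the tetrahedra can be made to avoid every prescribed degeneration.

**Corollary.** *Let L be a hyperbolic knot. If $s^{m+1}=1$, then $\iota\circ\rho_0$ arises from a non-degenerate solution of $R_\beta x=x$. For SL_N the converse holds too. In particular, there is no parity restriction for $\mathrm{SL}_{2k+1}$, G₂, F₄, E₆ or E₈.*

Indeed, ρ₀(λ) has trace −2 [C], so (1) forces $z_K=s^{m+1}$. Now apply Theorems A and B.

The last result concerns the original four-term formula, with no rewording and no parity assumption.

**Theorem C.** *Let G = SL₂, and let β be any word with hyperbolic closure. Orient S³ according to the signs in [HI, Table 1]. There is a polynomial path x(δ) with the following properties.*

- *For small δ > 0, all variables in the four-mutation pattern of [HI] are non-zero.*
- *As δ → 0⁺, both x(δ) and $R_\beta x(\delta)$ converge to the same point $(a_0,0,0,a_1,0,0,\dots,a_n)$, with all $a_i\neq0$.*
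- *The sum in [HI, Conjecture 3.2] converges to $i(\operatorname{Vol}+i\operatorname{CS})(S^3\setminus L)$ in ℂ/π²ℤ.*

This is the limiting procedure used for the figure-eight knot in [HI, §4.1].

The strategy of varying the decorations at the two extra vertices of the triangulation comes from [CYZ], where it is credited to Seonhwa Kim. The difficulty in higher rank is that the flags of a tetrahedron are not independent: they include pairs F, uF, with u prescribed by the representation. Lemma 3 and Proposition 4 deal with this.

## 2. The equations

### Cluster coordinates

We use the following facts. They are due to [FG] for SL_N, [Le] for classical groups, and [GS] in general. Fix a reduced word for the longest element of the Weyl group.

**(F1)** A triple of decorated flags has a list of cluster variables. They are G-invariant, homogeneous for the right action of T³, and form birational coordinates on $G\backslash\mathcal A^3$. Some belong to the sides and depend only on the corresponding pair. The pairs (F,F′) and (F′,sF) have the same side variables, up to reindexing.

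**(F2)** Label the vertices of a triangulated polygon by decorated flags. Read each triangle from a chosen first vertex, using the twisted rotation $(F_0,F_1,F_2)\mapsto(F_1,F_2,sF_0)$. The variables of the triangles form a cluster. A flip, with any choices of first vertices, is a sequence of mutations. Every variable in that sequence is a non-zero, G-invariant, homogeneous rational function of the four flags.

For SL_N these variables are explicit. If F = gU, let $F^a$ be the wedge of the first a columns of g. Put

$$\Delta_t(F_0,\dots,F_j)=F_0^{t_0}\wedge\dots\wedge F_j^{t_j}\in\mathbb C,\qquad |t|=N.$$

We omit the constant functions with some $t_i=N$. A tuple is *generic* if all $\Delta_t$ are non-zero.

**(F3)** For SL_N, the variables of a triangle are its $\Delta_t$, and twisted rotation only relabels them. The group acts freely on generic pairs and triples, and the $\Delta_t$ identify each of these orbit spaces with a full algebraic torus [FG, GTZ]. A flip consists of the exchanges

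$$\Delta_{02}\Delta_{13}=\Delta_{01}\Delta_{23}+\Delta_{03}\Delta_{12},\qquad \Delta_{ij}:=\Delta_{\alpha+\mathbf e_i+\mathbf e_j}, \tag{3}$$

one for each $\alpha\in\mathbb Z_{\ge0}^4$ with |α| = N − 2. Every $\Delta_t$ of the quadruple occurs.

### Colourings

Let $\mathcal X=\{(A,g)\in\mathcal A\times G: gA=sA\}$. The generator $\sigma_i$ acts on positions i, i+1 of $\mathcal X^n$ by

$$\big((A,g),(C,h)\big)\longmapsto\big((C,h),(hA,hgh^{-1})\big). \tag{4}$$

A word acts letter by letter. For $c=(A_i,g_i)_i$, put $zc=(z_iA_i,g_i)_i$.

**Lemma 1.** *Solutions of βc = zc correspond to decorated representations of type z.*

*Proof.* The equations on the $g_i$ are the Wirtinger relations. A flag on one strand determines the flags along its whole component K. At each undercrossing, (4) multiplies the flag by the overcrossing meridian or its inverse. The product of these factors around K is the blackboard longitude; we orient $\lambda_K$ accordingly.

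The closing condition therefore says that the blackboard longitude sends $A_K$ to $z_KA_K$. This longitude differs from $\lambda_K$ by a power of $\mu_K$ with exponent congruent to $w_K$ modulo 2. This gives (1). ∎

A *state* is a tuple (P,Q;c) with $P,Q\in\mathcal A$ and $c\in\mathcal X^n$. Set $Q_0=Q$ and $Q_i=g_iQ_{i-1}$. Consider the 2n triangles

$$(P,Q_{i-1},A_i),\qquad(P,A_i,Q_i),\qquad 1\le i\le n. \tag{5}$$

The element $sg_i$ sends $(A_i,sQ_{i-1})$ to $(A_i,Q_i)$. So by (F1) the sides $(Q_{i-1},A_i)$ and $(A_i,Q_i)$ carry the same variables. Gluing these sides gives the triangulated n-punctured disc of [HI].

Let x(P,Q;c) be the list of variables of (5), with identified sides counted once. By homogeneity, replacing c by zc multiplies each variable by a fixed root of unity. This defines z·x.

### The R-operator

For the move (4), put $Q'=Q_{i-1}$ and form the hexagon

$$(v_0,\dots,v_5)=(P,\ Q',\ A,\ gQ',\ sh^{-1}P,\ C).$$

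Its triangles 012, 023, 035, 345 are the four affected triangles of (5) before the move. Its triangles 015, 145, 124, 234 are those after the move.

For triangles containing vertex 0 this is immediate. For 345, 145, 124 and 234, rotate vertex 4 into first position and apply sh. One obtains, respectively,

$$(P,C,hgQ'),\quad(P,C,hQ'),\quad(P,hQ',hA),\quad(P,hA,hgQ').$$

Define $R_i$ by placing the variables on the first triangulation, flipping successively in the quadrilaterals

$$0123,\quad0345,\quad0134,\quad1234,\quad0145,$$

and reading off the variables of the second triangulation. The mutations take place in the hexagon, with its sides frozen. For $R_i^{-1}$, run the same flips backwards. Let $R_\beta$ be the composite along the word. By construction,

$$R_i^{\pm1}x(P,Q;c)=x(P,Q;\sigma_i^{\pm1}c) \tag{6}$$

whenever the functions involved are defined and non-zero.

The four flips 0235, 0125, 2345, 1245 connect the same two triangulations, so they give the same birational map.

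For SL₂, write $[ab]=\det(v_a,v_b)$. In the notation of [HI],

$$[01]=x_1,\quad[02]=x_2,\quad[12]=[23]=x_3,\quad[03]=x_4,$$
$$[05]=[45]=x_5,\quad[35]=x_6,\quad[34]=x_7,$$
$$[25]=x_c,\quad[15]=\tilde x_3,\quad[14]=\tilde x_4,\quad[24]=\tilde x_5.$$

The four flips read

$$x_4x_c=x_2x_6+x_3x_5,\qquad x_2\tilde x_3=x_1x_c+x_3x_5,$$
$$x_6\tilde x_5=x_7x_c+x_3x_5,\qquad x_c\tilde x_4=\tilde x_3\tilde x_5+x_3x_5.$$

Together with $\tilde x_2=x_5$ and $\tilde x_6=x_3$, this is the R-operator of [HI]. As in [CYZ], non-degeneracy always refers to the five flips.

### The five quadruples

Fix c and pass to undecorated flags. At a given crossing put F = Q′, $F'=h^{-1}P$, u = sg and v = sh. The map (P,Q) ↦ (F,F′) is an automorphism of $\mathcal B^2$. Up to order, the five quadruples are:

- **Type I:** (A,F,uF,F′), (A,F,uF,vF′), (C,F′,vF′,F) and (C,F′,vF′,uF).
- **Type II:** (F,uF,F′,vF′).

Here u fixes A and v fixes C. After an automorphism of $\mathcal B^2$, each Type I family has the form of the first.

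Since $\mathcal B^2$ is irreducible, finitely many non-empty Zariski-open conditions on (P,Q) can be met simultaneously. We may therefore treat the quadruples, and their variables, one at a time.

## 3. The sharp criterion for SL_N

**Lemma 2.** *Non-degenerate solutions of (E$_z$) correspond bijectively to G-orbits of states (P,Q;c) such that βc = zc and all 5m quadruples are generic.*

*Proof.* Let x have non-zero entries. By (F3), we can build the triangles (5) one after another, uniquely up to G. The generic pairs $(A_i,sQ_{i-1})$ and $(A_i,Q_i)$ have equal coordinates, so a unique element $sg_i$ sends the first to the second. Thus x = x(P,Q;c) for a state that is unique up to G.

By induction along the exchanges (3), each variable equals the corresponding determinant for as long as no earlier variable vanishes. So the run is non-degenerate exactly when all the quadruples are generic. Every strand meets a crossing, so this genericity also covers the initial triangles.

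By (6), equation (E$_z$) now says that (P,Q;βc) and (P,Q;zc) lie in one G-orbit. The generic pair (P,Q) has trivial stabilizer, so this means βc = zc. ∎

Lemmas 1 and 2 prove Theorem A(1).

**Lemma 3.** *Let dim V ≥ 2j, and let $X_1,\dots,X_j$ be nilpotent endomorphisms of V, each of rank at least j. For generic $p_1,\dots,p_j\in V$, the 2j vectors $p_i,\ X_ip_i$ are linearly independent.*

*Proof.* It suffices to find one such choice. We use induction on j, the case j = 0 being empty. Put $X=X_j$, and choose $p_1,\dots,p_{j-1}$ generically. Then

$$W=\operatorname{span}(p_i,X_ip_i:i<j)$$

has dimension 2j − 2, while

$$\dim\big(\operatorname{im}X+\operatorname{span}(p_1,\dots,p_{j-1})\big)=\min(\dim V,\ \operatorname{rank}X+j-1)\ge2j-1.$$

Hence im X is not contained in W.

Let π: V → V/W be the projection, and suppose that $\pi p\wedge\pi Xp=0$ for all p. Replacing p by p + w with w ∈ W gives $\pi p\wedge\pi Xw=0$ for all p. Since dim V/W ≥ 2, this forces XW ⊂ W.

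So X induces a nilpotent map on V/W for which every non-zero vector is an eigenvector. That map is zero, so im X ⊂ W, a contradiction. Thus a suitable $p_j$ exists. ∎

*Proof of Theorem A(2).* Up to conjugation and a central factor in the flag, the colours along K all equal $(A_K,\rho(\mu_K))$. So (2) may be tested at any crossing involving K.

*Necessity.* At such a crossing some triple (A,F,uF) is generic. Let $p_1,\dots,p_N$ be a basis adapted to F. For a ≥ b,

$$F_a+uF_b=\operatorname{span}\big(p_1,\dots,p_a,\ (u-1)p_1,\dots,(u-1)p_b\big). \tag{$*$}$$

Take a = ⌈k/2⌉ and b = ⌊k/2⌋. Genericity says that these k vectors form a basis modulo $A_{N-k}$. In particular, u − 1 has rank at least b on the quotient.

*Sufficiency.* Assume (2). We show that no determinant vanishes identically on a family of Type I or II.

For Type I we need

$$A_{N-k}+F_a+uF_b+F'_{a'}=\mathbb C^N,\qquad k=a+b+a'.$$

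Replacing (F,u) by (uF,u⁻¹) if necessary, we may assume a ≥ b. This does not change the ranks in (2). Then b ≤ ⌊k/2⌋. Apply Lemma 3 in $\mathbb C^N/A_{N-k}$ to b copies of u − 1. By (∗), the remaining vectors are $p_{b+1},\dots,p_a$ and a basis of $F'_{a'}$. These are unconstrained, so we can choose them to complete a basis of the quotient.

For Type II we need

$$F_a+uF_b+F'_{a'}+vF'_{b'}=\mathbb C^N,\qquad a+b+a'+b'=N.$$

Again we may assume a ≥ b and a′ ≥ b′, so that b + b′ ≤ ⌊N/2⌋. By (2) with k = N, Lemma 3 applies to b copies of u − 1 and b′ copies of v − 1. The remaining vectors are again unconstrained.

In both cases the determinant is a non-zero polynomial in the vectors defining F and F′, so it is non-zero for generic bases. Hence generic (P,Q) makes all 5m quadruples generic, and Lemma 2 gives the solution. ∎

## 4. Arbitrary semisimple groups

For a flag F, let $B_F$ be its stabilizer, $U_F$ the unipotent radical of $B_F$, and $\mathfrak n_F$ the Lie algebra of $U_F$. The Killing form identifies $T_F^*\mathcal B$ with $\mathfrak n_F$. Put $d=\dim\mathcal B$.

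We use these standard facts about a regular unipotent element u = exp e [K, St].

- It fixes a unique flag A.
- Its $B_A$-conjugacy class is the dense open set of regular elements of $U_A$.
- Under an $\mathfrak{sl}_2$-triple with raising element e and lowering element f, the Lie algebra $\mathfrak g$ is a sum of irreducible modules of odd dimension at least 3.
- The negative, zero and positive weights give a triangular decomposition $\mathfrak n^-\oplus\mathfrak t\oplus\mathfrak n_A$.

Write $\mathfrak b^-=\mathfrak n^-\oplus\mathfrak t$.

**Proposition 4.** *Let u and v be any two regular unipotent elements, and let A be the flag fixed by u. The following maps $G\times\mathcal B^2\to\mathcal B^4$ are dominant:*

$$\Phi_1(\gamma,F,F')=\gamma\,(A,F,uF,F'),\qquad\Phi_2(\gamma,F,F')=\gamma\,(F,uF,F',vF').$$

No assumption is made on the relative position of u and v.

*Proof.* Write $D_u=1-\operatorname{Ad}u$.

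**Step 1: the map ψ(γ,F) = γ(A,F,uF) is dominant, and hence so is Φ₁.**

Fix F₀ opposite to A. For $b\in B_A$ we have

$$\psi(b,b^{-1}F_0)=(A,F_0,bub^{-1}F_0).$$

The last entries are dense in $\mathcal B$, and the G-orbit of (A,F₀) is dense in $\mathcal B^2$.

**Step 2: for every flag E there is a flag F with $\dim(\mathfrak n_E+D_u\mathfrak n_F)=2d$.**

A covector $(\xi_0,\xi_1,\xi_2)\in\mathfrak n_A\oplus\mathfrak n_F\oplus\mathfrak n_{uF}$ annihilates the image of dψ at (1,F) exactly when

$$\xi_0+\xi_1+\xi_2=0,\qquad \xi_2=-\operatorname{Ad}(u)\xi_1.$$

So dψ is onto at (1,F) exactly when $\dim(\mathfrak n_A+D_u\mathfrak n_F)=2d$. Step 1, generic smoothness and G-equivariance therefore prove the claim for E = A.

The flags E for which the claim fails form a closed subset of $\mathcal B$. It is invariant under exp(ℂe), because this group commutes with $D_u$. If it were non-empty, Borel's fixed point theorem would give a flag in it fixed by u. That flag must be A, a contradiction.

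**Step 3: $\mathfrak n_A$ is a limit of d-dimensional subspaces $D_u\mathfrak n_F$.**

From the decomposition into irreducible modules,

$$M:=(\operatorname{ad}e)^{-1}(\mathfrak b^-)=\mathfrak n^-\oplus\ker\operatorname{ad}e.$$

Let $F_1=\exp(f)A$. We claim that $\mathfrak n_{F_1}\cap M=0$. Suppose that

$$\exp(-\operatorname{ad}f)(\eta+y)\in\mathfrak n_A,\qquad\eta\in\mathfrak n^-,\quad y\in\ker\operatorname{ad}e.$$

In each irreducible summand, exp(−ad f) sends a highest weight vector to a vector with non-zero component of weight zero. It also preserves $\mathfrak n^-$. Taking the $\mathfrak t$-component gives y = 0, and then η = 0. This proves the claim.

Consequently $W_0=[e,\mathfrak n_{F_1}]$ has dimension d and is a complement of $\mathfrak b^-$.

Let $a_\epsilon$ be an element of the torus of the triple that acts on weight 2k by $\epsilon^{-k}$. Then $a_\epsilon^{-1}ua_\epsilon=\exp(\epsilon e)$, so

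$$D_u\mathfrak n_{a_\epsilon F_1}=a_\epsilon W_\epsilon,\qquad W_\epsilon=\frac{\exp(\epsilon\operatorname{ad}e)-1}{\epsilon}\,\mathfrak n_{F_1}.$$

As ε → 0 we have $W_\epsilon\to W_0$. So for small ε, the space $W_\epsilon$ is the graph of a linear map $\phi_\epsilon:\mathfrak n_A\to\mathfrak b^-$ that stays bounded. The space $a_\epsilon W_\epsilon$ is the graph of $a_\epsilon\phi_\epsilon a_\epsilon^{-1}$. This map is O(ε), since $a_\epsilon^{-1}$ is O(ε) on $\mathfrak n_A$ and $a_\epsilon$ is bounded on $\mathfrak b^-$. Hence $a_\epsilon W_\epsilon\to\mathfrak n_A$.

**Step 4: Φ₂ is dominant.**

Apply Step 2 to v, with E = A. This gives F′ with $\dim(\mathfrak n_A+D_v\mathfrak n_{F'})=2d$. By Step 3 there is then an F with

$$\dim(D_u\mathfrak n_F+D_v\mathfrak n_{F'})=2d.$$

A covector annihilating the image of dΦ₂ at (1,F,F′) has the form $(\xi,-\operatorname{Ad}(u)\xi,\xi',-\operatorname{Ad}(v)\xi')$, where $\xi\in\mathfrak n_F$, $\xi'\in\mathfrak n_{F'}$ and $D_u\xi+D_v\xi'=0$. The dimension count forces ξ = ξ′ = 0. So dΦ₂ is onto. ∎

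**Proposition 5.** *For a decorated representation, the following are equivalent.*

(a) *Every $u_K$ is regular.*

(b) *For every non-empty G-invariant Zariski-open set $\Omega\subset\mathcal B^4$, generic (P,Q) puts all 5m quadruples in Ω.*

*Proof.* Assume (a). By Proposition 4 and the invariance of Ω, each quadruple lies in Ω for a non-empty open set of (P,Q). Intersecting these sets gives (b).

Conversely, consider triples (A,F,F″) with F and F″ opposite to A. A unique element of $U_A$ sends F to F″. Requiring this element to be regular defines a non-empty invariant open subset of $\mathcal B^3$. If $u\in U_A$ is not regular, no triple (A,F,uF) lies in this subset. So if (a) fails, then (b) fails for the set Ω of quadruples all of whose ordered subtriples lie in it. ∎

*Proof of Theorem B.* By (F1) and (F2), we can choose Ω so that the following hold over it:

- all variables in the chosen mutation sequences are defined and non-zero;
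- the four flags are pairwise opposite;
- each face lies in the open set where its coordinate map is an isomorphism onto its image.

By homogeneity, these conditions depend only on the undecorated flags.

Take c from Lemma 1 and (P,Q) from Proposition 5. By (6), x = x(P,Q;c) is a non-degenerate solution of (E$_z$).

The solution determines each triangle of (5) up to G. Opposite pairs of decorated flags have trivial stabilizer, so it determines the whole polygon up to G. Finally, $g_i$ is the unique element sending $(A_i,Q_{i-1})$ to $(sA_i,Q_i)$. So the solution determines the given decorated representation. ∎

## 5. Gluing equations and complex volume

Return to G = SL_N. Identifying the sides 12 with 23, and 45 with 05, turns the flips of the hexagon into flips of the punctured disc. Layer one tetrahedron on the disc for each flip, and call the result $\mathcal T^\circ$.

Gluing the last disc to the first gives the five-term octahedral triangulation $\mathcal T$ of the complement of L and two points ([HI, §3], [CYZ, §3]). Its combinatorics does not depend on N.

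There are three types of vertices. The vertices 2, 5 lie on L, the vertices 1, 3 at one extra point, and the vertices 0, 4 at the other. Order them by

$$2<5<1<3<0<4.$$

Each triangle (5) has one vertex of each type, so all face pairings preserve this order. Let $\varepsilon_\tau=\pm1$ be the orientation sign of the ordered tetrahedron τ.

Take a non-degenerate solution. Glued faces carry the same decorated flags, up to G and the central factors s and $z_i$. Modulo these factors, the flags form a generic decoration of $\mathcal T$. Its holonomy sends the meridians of the first disc to the $g_i$. These meridians generate the link group, so it is a decoration of ρ.

Now number the vertices of each tetrahedron 0, 1, 2, 3 in the chosen order. For each α as in (3), put

$$\zeta=\frac{\Delta_{03}\Delta_{12}}{\Delta_{02}\Delta_{13}}.$$

The shapes are ζ at positions 01 and 23, 1/(1−ζ) at positions 03 and 12, and 1 − 1/ζ at positions 02 and 13.

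A *lattice point* t is an index of a coordinate $\Delta_t$, with indices identified across glued faces. Let $\Gamma_t$ be the product of the shapes, raised to the powers $\varepsilon_\tau$, over all occurrences $t=\alpha+\mathbf e_i+\mathbf e_j$. The PGL_N gluing equations are $\Gamma_t=1$. They hold for every generic decoration [GGZ, §1.2]. This proves the first assertion of Theorem A(3).

Suppose now that all $z_i\in\{1,s\}$. Then $\Delta_t$ is well defined up to sign, and up to sign it is a variable of the run. Choose $\ell_t$ with $\exp\ell_t=\pm\Delta_t$. As in [Z, HI], define integers p and q by

$$\log\zeta+p\pi i=\ell_{03}+\ell_{12}-\ell_{02}-\ell_{13},$$
$$-\log(1-\zeta)+q\pi i=\ell_{02}+\ell_{13}-\ell_{01}-\ell_{23}.$$

The two right-hand sides are the *log-parameters*. Put

$$S=\sum_{\tau,\alpha}\varepsilon_\tau\Big(\mathrm{Li}_2(\zeta)+\tfrac12\log\zeta\log(1-\zeta)+\tfrac{\pi i}2\big(q\log\zeta+p\log(1-\zeta)\big)-\tfrac{\pi^2}6\Big). \tag{7}$$

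The volume theorem of [GTZ, §1.1] applies to a generic decoration, on an ordered triangulation, of a boundary-unipotent representation into SL_N/⟨s⟩. It gives $S\equiv i\operatorname{Vol}_{\mathbb C}(\rho)$ modulo π², for the signs of the associated Ptolemy assignment. Since $\Gamma_t=1$, the next lemma shows that the signs and logarithms are irrelevant. This completes the proof of Theorem A.

**Lemma 6.** *Replacing each $\ell_t$ by $\ell_t+k_t\pi i$, with $k_t\in\mathbb Z$, multiplies $\exp(2S/\pi i)$ by $\prod_t\Gamma_t^{-k_t}$. For N = 2 the same holds on $\mathcal T^\circ$, with $\Gamma_t$ computed there.*

*Proof.* Add πi to one $\ell_t$. By (7), an occurrence of t contributes the $\varepsilon_\tau$-th power of

- ζ⁻¹ at position 01 or 23;
- 1 − ζ at position 03 or 12;
- ζ/(1−ζ) at position 02 or 13.

These are the inverse shapes, except for a minus sign in the last case. So it suffices to show that the number of occurrences at positions 02 and 13 is even.

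A point interior to a tetrahedron has two such occurrences. A point interior to a face has one on each side.

For a point on an edge, follow the faces around that edge, and record whether the third vertex lies between the endpoints in the vertex order. This record changes across a tetrahedron exactly when the edge is in position 02 or 13. Around a cycle it changes an even number of times.

In $\mathcal T^\circ$ the faces may instead form chains that end in the first or last disc. Triangles there have one vertex of each type, so the record is the same at both ends of a chain. The count is again even. ∎

## 6. Proof of Theorem C

Let N = 2, so that lattice points are edges. For a point x, not necessarily a solution, let S₅(x) be the sum (7) on $\mathcal T^\circ$, using the principal logarithms of the variables. Define S₄(x) in the same way using the four flips.

The four ordered tetrahedra 2530, 2514, 2510, 2534 have

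$$\zeta=-\frac{x_2x_6}{x_3x_5},\qquad-\frac{\tilde x_3\tilde x_5}{x_3x_5},\qquad\frac{x_2\tilde x_3}{x_3x_5},\qquad\frac{\tilde x_5x_6}{x_3x_5}.$$

They are $\triangle_N,\triangle_S,\triangle_W,\triangle_E$ of [HI, Table 1], with the same edge variables. Running the flips backwards gives the columns for $R^{-1}$. So S₄ is the sum in their conjecture.

We use two properties of the summand of (7), taken modulo π² [N, Z]. It is a continuous function of the log-parameters. Its alternating sum over the faces of an ordered generic 4-simplex vanishes when the log-parameters come from logarithms attached to the edges. The latter is the lifted five-term relation.

**Step 1: S₄(x) ≡ S₅(x) whenever all variables of both runs are non-zero.**

At each crossing, the four and the five tetrahedra are 3-chains in the ordered 5-simplex on the vertices of the hexagon. They have the same boundary, so they differ by the boundary of a 4-chain. Apply the lifted five-term relation.

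**Step 2: choice of a twisted solution.**

The representation ρ₀ has a decoration of some type $z\in\{\pm1\}^n$. Only the products $z_K$ matter, so we may take $z_i=-1$ on at most one strand of each component. Theorem A gives a non-degenerate solution x* of (E$_z$). We rescale its decorations as follows.

1. Rescale P so that no ratio $x^*_{3i-1}/x^*_{3i}$ is real.
2. Rescale each $A_K$ so that $x^*_{3i-1}$ and $x^*_{3i}$ both lie in the open upper half-plane whenever $z_i=-1$.
3. Multiply P and Q by a common generic phase close to 1.

Every variable of the five-flip run has degree 1 or 2 in (P,Q). So after the third rescaling none of them is real. It follows that S₅ is continuous modulo π² at x*.

**Step 3: S₅(x\*) ≡ i(Vol + i CS).**

The principal logarithms on the first and last discs can differ, so Theorem A does not apply directly. Choose logarithms $\ell_e$ on $\mathcal T$, taking principal values on the two boundary edges of the disc. On $\mathcal T^\circ$, write the principal logarithms as $\ell_e+k_e\pi i$. By Theorem A(3) and Lemma 6, it suffices to show that $\prod_e\Gamma_e^{k_e}=1$ on $\mathcal T^\circ$.

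For an interior edge e of a triangulated disc, let $y_e$ be the product, over its two adjacent triangles, of the variable on the next side divided by the variable on the previous side. Put $Y_e=-y_e$ while e belongs to the triangulation, and $Y_e=1$ otherwise.

At a flip, the shapes of the new tetrahedron along e multiply to $(Y_e^{\rm before}/Y_e^{\rm after})^\kappa$, where κ = ±1 depends only on the orientation. This is the standard relation between shapes and y-variables [NTY]. To check it, number the quadrilateral cyclically and flip 02 to 13. The ratio is $-\Delta_{01}\Delta_{23}/(\Delta_{03}\Delta_{12})$ on both diagonals. It is $\Delta_{03}\Delta_{12}/(\Delta_{02}\Delta_{13})$ on 01 and 23, and $\Delta_{02}\Delta_{13}/(\Delta_{01}\Delta_{23})$ on 03 and 12. These are the three shapes.

These ratios telescope along the run. The twist does not change the y-variables, so the first and last discs have the same values $y_j$. Therefore

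$$\prod_e\Gamma_e^{k_e}=\prod_{j=2}^{3n}(-y_j)^{\kappa\nu_j},\qquad \nu_j=\frac{\log x_j^*-\log(z\cdot x^*)_j}{\pi i}.$$

By Step 2, $\nu_j=1$ when $j\in\{3i-1,3i\}$ with $z_i=-1$, and $\nu_j=0$ otherwise. The numbers $y_{3i-1}$ and $y_{3i}$ are $x^*_{3i-2}/x^*_{3i+1}$ and its inverse, in some order. So the product is 1.

**Step 4: the path.**

Put $x'(\delta)=(1-\delta)x^*+\delta(1,\dots,1)$. Each variable of either run is a rational function of δ that is positive at δ = 1. So all these variables are finite and non-zero for small δ > 0. By Steps 1–3,

$$S_4(x'(\delta))\equiv S_5(x'(\delta))\longrightarrow i(\operatorname{Vol}+i\operatorname{CS}).$$

Also $R_\beta x'(\delta)\to z\cdot x^*$, because the five-flip run is non-degenerate at x*.

Obtain x(δ) from x′(δ) by multiplying all the entries with indices 3i − 1 and 3i by δ. This rescales every $A_i$ by δ. Each variable of the run is therefore multiplied by δ once for each endpoint of its edge on L. Since δ > 0, its principal logarithm shifts by the same multiple of log δ. These shifts cancel in the log-parameters, so $S_4(x(\delta))=S_4(x'(\delta))$.

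Finally, z changes only the entries that have been multiplied by δ. Hence x(δ) and $R_\beta x(\delta)$ both converge to $(x_1^*,0,0,x_4^*,0,0,\dots,x^*_{3n+1})$. ∎
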